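\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\title{A global Torelli theorem for the Prym varieties of \'etale abelian coverings of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newenvironment{Dem}{\noindent\textit{Proof:}}{\hfill$\Box$\medskip}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\geq2$ and let $f:X\to C$ be a connected \'etale Galois covering whose group $G$ is abelian of order $n$. The covering is determined by $C$ and the subgroup $\Gamma=\Ker f^*$ of $JC$. Its Prym variety $P$ is the complement of $Y=f^*JC$ in $JX$. It has dimension $(n-1)(g-1)$, and the theta divisor $\Theta_X$ restricts to a polarization $\Xi$ on it. The Prym--Torelli problem asks whether $(P,\Xi)$ determines $f$.

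For $n=2$ and $n=3$ the answer is no, by constructions of Donagi \cite{Do} and Faber \cite{Fab}. For cyclic coverings of hyperelliptic curves, Ortega \cite{Or} described $P$ by means of Jacobians of quotients of $X$, and this has led to a positive answer in most degrees \cite{BNOS,Sh}. For cyclic coverings of arbitrary curves of genus $g\geq7$, the Prym map is generically finite by Lange and Ortega \cite{LO}. Bor\'owka and Shatsila \cite{BS} proved that it is generically injective when $g\geq 7$ and $n\geq3$. They ask what happens in smaller genus, and whether the map is injective everywhere. We answer both questions, in each genus, for all but finitely many degrees.

\begin{Thm}\label{main}
For every $g\geq2$ there is an integer $n_0(g)$ with the following property. Let $f:X\to C$ and $f':X'\to C'$ be connected \'etale abelian coverings of curves of genus $g$, with $\deg f\geq n_0(g)$. If their Prym varieties are isomorphic as polarized abelian varieties, then the coverings are isomorphic.
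\end{Thm}

In particular the Prym map of \'etale cyclic coverings of degree $n\geq n_0(g)$ is injective on the whole moduli space. The proof is by contradiction and gives no explicit value of $n_0(g)$.

Section 2 recovers $G$ and treats hyperelliptic curves. In Section 3 we show that the cubic Taylor coefficients of the theta functions of $P$ satisfy linear relations along $X$. We then apply the relations of $X'$ to the theta functions that come from $X$. In Section 4 we let $n$ tend to infinity, so that $\Gamma$ fills finitely many cosets of an abelian subvariety $A\subset JC$. The cases $\dim A\geq2$ and $\dim A=1$ need different arguments, given in Sections 5 and 6. Objects attached to $f'$ carry a prime.

\section{The Galois group and the hyperelliptic case}

The group $G$ is a quotient of $\mathbb Z^{2g}$, so it has at most $4^g$ elements of order $\leq2$. We assume $n>4^{g+1}$. Let $G_P$ be the group of automorphisms of $(P,\Xi)$ that are the identity on $K(\Xi)=P\cap Y$. For cyclic coverings the next statement is \cite[Prop.~2.1]{BNOS} and \cite[Prop.~2.1]{BS}.

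\begin{Pro}
If $C$ is not hyperelliptic, then $G_P=G$. If $C$ is hyperelliptic, then $G_P=G\cup(-j)G$, where $j$ is a lift of the hyperelliptic involution. One has $j^2=1$ and $j\sigma j=\sigma^{-1}$ for $\sigma\in G$.
\end{Pro}
\begin{Dem}
An element of $G_P$ and the identity of $Y$ glue to an automorphism of $(JX,\Theta_X)$. By the Torelli theorem it is $\pm\gamma$ with $\gamma\in\Aut X$, and $\gamma$ acts by $\pm1$ on $f^*H^0(K_C)$. The field $\mathbb C(C)$ is generated by the ratios $r$ of holomorphic forms and the functions $dr/\omega$, with $\omega$ a holomorphic form. So $\gamma$ descends to $C$, where it is the identity or the hyperelliptic involution according to the sign. The converse is clear. The hyperelliptic involution acts by $-1$ on $H_1(C,\mathbb Z)$, so it lifts, and its lifts invert $G$. A lift with a fixed point is an involution, hence so are all lifts.
\end{Dem}

In both cases $G$ is the subgroup of $G_P$ generated by the elements of order $>2$. Given $f$ and $f'$ as in Theorem \ref{main}, we may therefore identify $(P,\Xi,G)$ with $(P',\Xi',G')$. Moreover $C$ is hyperelliptic if and only if $C'$ is.

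\begin{Pro}\label{hyp}
If $C$ is hyperelliptic and $n>4^{g+1}$, then $f$ and $f'$ are isomorphic.
\end{Pro}
\begin{Dem}
Choose $j$ with a fixed point, and let $j'$ be the lift on $X'$ with the same action on $P$. The two involutions have the same Lefschetz number, so $j'$ also has a fixed point. Let $q:X\to C_0=X/\langle j\rangle$ be the quotient. As in \cite{Or,Sh}, $q^*$ identifies $JC_0$ with $(1+j)P$, on which $\Xi$ is twice the principal polarization. The Torelli theorem lets us identify $C_0$ with $C_0'$, compatibly up to sign with their embeddings in $P$.

Let $\sigma\in G$ have order $>2$. The map $(q,q\sigma)$ sends $X$ birationally onto a curve $T\subset C_0\times C_0$ of bidegree $(2,2)$. This correspondence induces $\sigma+\sigma^{-1}$ on $JC_0$, so
\[
T^2=8-\Tr\big((\sigma+\sigma^{-1})^2\mid H^1(C_0,\mathbb C)\big).
\]
Each character $\chi\ne1$ occurs $2g-2$ times in $H^1(X,\mathbb C)$, and $j$ exchanges $\chi$ and $\chi^{-1}$. The trace is therefore at least
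\[
(g-1)\sum_{\chi^2\neq1}\big(\chi(\sigma)+\chi(\sigma)^{-1}\big)^2\geq(g-1)(2n-4^{g+1})>8 .
\]
The curve $T'$ is numerically equivalent to $T$. Hence $T\cdot T'<0$ and $T=T'$.

This gives an isomorphism $\tau:X'\to X$ with $q\tau=q'$ and $q\sigma\tau=q\tau\sigma$. Thus $\tau\sigma\tau^{-1}$ is $\sigma$ or $j\sigma$, and its order excludes $j\sigma$. There are only two isomorphisms $X'\to X$ over $C_0$, namely $\tau$ and $j\tau$. So a single $\tau$ conjugates every element of order $>2$ to itself or to its inverse. It conjugates $G'$ to $G$.
\end{Dem}

From now on $C$ and $C'$ are not hyperelliptic.

\section{The polarization}

We regard $\Theta_X$ as the divisor of effective line bundles of degree $g(X)-1$. For $N\in\Pic^{g-1}(C)$, pull back $\cO(\Theta_X)$ and its canonical section by the map $p\mapsto f^*N\otimes p$, $p\in P$. We get a line bundle $\cL$ on $P$ and a section $\theta_N$, defined up to a scalar. The bundle $\cL$ does not depend on $N$, because $Y$ is orthogonal to $P$. It is $G$-invariant, and it is symmetric by Serre duality. We view its sections as canonical theta functions on $T_0P$ \cite[3.2]{BL}.

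The span of the $\theta_N$ is stable under the theta group, since $K(\Xi)\subset Y$. It is therefore all of $H^0(\cL)$. For general $N$ the divisor of $\theta_N$ is $G$-invariant and $\theta_N(0)\ne0$, so $\theta_N$ is $G$-invariant. Hence every section of $\cL$ is $G$-invariant.

\begin{Pro}
Let $H\subset G$ be the subgroup of squares and let $P_H=\sum_{\sigma\in H}(1-\sigma)P$ be the Prym variety of $X\to X/H$. Then $\cL$ and $\cL'$ have isomorphic restrictions to $P_H$.
\end{Pro}
\begin{Dem}
The bundle $\cL'$ is the translate of $\cL$ by some $p\in P$. Each $\sigma\in G$ acts trivially on $|\cL|$ and on $|\cL'|$, so translation by $p-\sigma p$ acts trivially on $|\cL|$. Thus $p=\sigma p$. The obstruction to linearizing the line bundle $p$ is an alternating bicharacter of $G$. Both bundles are symmetric, so $2p\in K(\Xi)\subset Y$, and the bicharacter takes values in $\{\pm1\}$. It is then trivial on $H$. So $p$ is a pullback from $X/H$, and it is orthogonal to $P_H$.
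\end{Dem}

We now rename the original group $G^+$, and write $G$, $C$, $C'$, $P$ for $H$, $X/H$, $X'/H$, $P_H$. The symbols $f,g,n,\Gamma$ change accordingly. The index $[G^+:G]$ is bounded in terms of the original genus, the new base curves are not hyperelliptic, and
\[
\cL=\cL'.
\]
Our aim is an isomorphism $X'\to X$ that descends to the quotients by $G^+$.

We write $\Gamma$ additively, $L_l$ for the line bundle of $l\in\Gamma$, and $K=K_C$. Then $H^0(K_X)=\bigoplus V_l$ with $V_l=H^0(KL_l)$. We identify $l$ with the character by which $G$ acts on $V_l$, so that $\Gamma=\Gamma'$. Since $T_0^*P=\bigoplus_{l\neq0}V_l$, we have linear isomorphisms
\[
V_l\longrightarrow V_l',\qquad\omega\longmapsto\omega'\qquad(l\neq0).
\]

Let $\theta\in H^0(\cL)$ and let $l_1,l_2,l_3$ be nonzero with sum zero. Take the component of the third derivative of $\theta$ at $0$ in $V_{l_1}\otimes V_{l_2}\otimes V_{l_3}$, and multiply the three factors. This gives a cubic differential $\theta[l_1,l_2,l_3]\in H^0(K^3)$. Put
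\[
\delta(l_1,l_2,l_3)=\theta[l_1,l_2,l_3]-\theta[-l_1,-l_2,-l_3].
\]

The next proposition is in the spirit of Welters' study \cite{We} of second order theta functions at the origin of a Jacobian.

\begin{Pro}\label{cubic}
For every $\theta\in H^0(\cL)$ there is an odd function $h:\Gamma\to H^0(K^3)$ such that $\delta(l_1,l_2,l_3)=h(l_1)+h(l_2)+h(l_3)$.
\end{Pro}
\begin{Dem}
By linearity we may assume that $\theta=\theta_N$ and $\theta(0)=1$. Let $W\in H^0(K_X)^{\otimes3}$ be the third logarithmic derivative of the Riemann theta function of $X$ at $f^*N$. Being invariant, $\theta$ has no linear term, so its third derivative at $0$ is the restriction of $W$ to $T_0P$. Using $W$ we define $\delta$ also for triples with a zero entry. It vanishes on them, because $W$ is symmetric.

Let $S(x,y)$ be the Szeg\H{o} kernel of $f^*N$, that is, the unique section of $f^*N\boxtimes(K_X\otimes f^*N^{-1})$ with a simple pole of residue $1$ on the diagonal. Differentiating \cite[Cor.~2.12]{Fay} and applying \cite[Prop.~2.10]{Fay} gives Fay's formula
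\[
\pm W(x,y,z)=S(x,y)S(y,z)S(z,x)+S(y,x)S(z,y)S(x,z).
\]
Fix $x$, and use a coordinate and a trivialization of $N$ pulled back from $C$. The kernel is $G$-invariant, so $S(ax,bx)=S_{b/a}$ depends only on $b/a\in G$. For distinct $a,b,c\in G$ we get
\[
\pm W(ax,bx,cx)=S_{b/a}S_{c/b}S_{a/c}+S_{a/b}S_{b/c}S_{c/a}.
\]
This is unchanged when $a,b,c$ are all inverted. Hence the function
\[
W(ax,bx,cx)-W(a^{-1}x,b^{-1}x,c^{-1}x)=\sum_{l_1+l_2+l_3=0}l_1(a)l_2(b)l_3(c)\,\delta(l_1,l_2,l_3)(x)
\]
vanishes unless exactly two of $a,b,c$ agree. It is symmetric and invariant under simultaneous translation. So it has the form $1_{a=b}\,w(c/a)+1_{b=c}\,w(a/b)+1_{c=a}\,w(b/c)$ with $w(a^{-1})=-w(a)$. Fourier inversion gives the result.
\end{Dem}

Let $\Theta\subset\Pic^{g-1}(C)$ be the theta divisor. For $L\in JC$ put $\Theta_L=\{N\mid h^0(NL)>0\}$ and $\Omega_L=\Theta\cap\Theta_L$. We write $\Theta_l$, $\Omega_l$ when $L=L_l$. Call $L$ \emph{admissible} if $L^2\neq\cO$, the system $|KL|$ has no base point, and the monodromy group of its general divisor is $S_{2g-2}$, or possibly $A_4$ when $g=3$.

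\begin{Lem}\label{adm}
a) The bundles that are not admissible lie in the union of $C-C$ and a closed set of dimension $\leq1$. The surface $C-C$ contains no translate of a nonzero abelian subvariety.

b) If $L$ is admissible, then $\Omega_L$ is integral, its general point satisfies $h^0(N)=h^0(NL)=1$, and $\Omega_L\not\subset\Theta_M$ for $M\neq\cO,L$.
\end{Lem}
\begin{Dem}
\emph{a)} If $|KL|$ has a base point, then $L\in C-C$. If it defines a birational morphism, the monodromy is $S_{2g-2}$ \cite[III.1]{ACGH}. A primitive subgroup of $S_4$ contains $A_4$. In the remaining cases, either $g=4$ and $KL$ is twice a $g^1_3$, or $KL$ is the pullback under a double covering $C\to C_1$ of a bundle of degree $g-1$ with $g-1$ sections. These bundles form a set of dimension $\leq1$. Finally, the difference map is injective off the diagonal, and an abelian variety has no nonconstant rational map to $C$.

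\emph{b)} The pairs $(E,D)$ with $E\in|KL|$, $0\le D\leq E$ and $\deg D=g-1$ form an irreducible variety of dimension $g-2$. It maps onto $\Omega_L$ by $N=L^{-1}(D)$, with fibres $|NL|\times|KN^{-1}|$. So $\Omega_L$ is irreducible and the general fibre is a point. At a general point the conormal directions of $\Theta_L$ and $\Theta$ are the holomorphic forms vanishing on $D$ and on $E-D$. They are distinct, because $E$ is reduced and not canonical. Thus the complete intersection $\Omega_L$ is reduced. Its Koszul resolution gives $H^0(\mathcal I_{\Omega_L}(\Theta_M))=0$ for $M\ne\cO,L$.
\end{Dem}

When $h^0(NL_i)=1$, let $s_i$ and $t_i$ generate $H^0(NL_i)$ and $H^0(KN^{-1}L_i^{-1})$, and put
\[
\omega_{ij}=s_it_j\in V_{i-j}.
\]
The identity below is obvious for these forms on $X$. We show that it holds on $X'$.

\begin{Pro}\label{bin}
Let $l,k,m\in\Gamma$, with $L_l$ admissible and none of $k$, $l-k$, $m$, $l-m$, $k-m$ in $\{0,l,-l\}$. Suppose that $h^0(NL_i)=1$ for $i=0,l,k$ and $h^0(NL_i)=0$ for $i=l-k,m,l-m$. Then
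\begin{equation}\label{B}
\omega'_{l0}\,\omega'_{0k}\,\omega'_{kl}=\omega'_{0l}\,\omega'_{lk}\,\omega'_{k0}\qquad\text{in }H^0(K_{C'}^3).
\end{equation}
\end{Pro}
\begin{Dem}
Take coordinates $y\in H^1(\cO_C)$ and $v\in T_0P$ at $f^*N$. By Kempf's description \cite[IV.3, VI.2]{ACGH}, $\Theta_X$ is locally defined by the determinant of a holomorphic matrix $M(y,v)$ that vanishes at the origin. Its rows and columns are indexed by bases of $\bigoplus H^0(NL_i)$ and $\bigoplus H^0(KN^{-1}L_j^{-1})$, and its linear part is the matrix of products. Using a $G$-invariant auxiliary divisor, we choose $M$ equivariant. The block $M_{ij}$ then has character $i-j$ as a function of $v$:
\[
M_{ii}=A_i(y)+O(v^2),\qquad M_{ij}=a_{ij}(y)+b_{ij}(y)+O(v^3)\quad(i\ne j).
\]
Here $a_{ij}$ is linear in $v$, with entries in $V_{i-j}$, and $b_{ij}$ is quadratic. For $i,j\in\{0,l,k\}$ we have $a_{ij}(0)=\omega_{ij}$.

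Let $y$ be a general point of $\Omega_l$ near $N$. Then $A_0=A_l=0$, and the other $A_j$ are invertible by Lemma \ref{adm}. Eliminate these other blocks. Up to a nonzero constant, the cubic term of $\theta_y$ is $a_{0l}q_{l0}+a_{l0}q_{0l}$, where
\[
q_{l0}=b_{l0}-\sum_{j\neq0,l}a_{lj}A_j^{-1}a_{j0},\qquad q_{0l}=b_{0l}-\sum_{j\neq0,l}a_{0j}A_j^{-1}a_{jl}.
\]
Normalize $\theta_y$ so that the constant is $1$. Since $\cL=\cL'$, we can apply Proposition \ref{cubic} for $f'$ to $\theta_y$. It gives
\[
\delta'(-l,k,l-k)-\delta'(-l,m,l-m)=\delta'(k,-m,m-k)+\delta'(l-k,m-l,k-m).
\]
The right side is zero, because every monomial of the cubic term has a factor in $V_l$ or $V_{-l}$. Now let $y$ tend to $0$. There are no blocks of index $l-k$, $m$ or $l-m$. Hence $\delta'(-l,m,l-m)$ stays bounded, while $\delta'(-l,k,l-k)$ differs by a bounded term from
\[
(a'_{l0}a'_{0k}a'_{kl}-a'_{0l}a'_{lk}a'_{k0})/A_k .
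\]
As $A_k$ tends to $0$, so does the numerator.
\end{Dem}

\section{Passage to the limit}

Suppose that Theorem \ref{main} fails in some genus. We then have a sequence, indexed by $\nu$, of counterexamples with $n_\nu\to\infty$. We apply Proposition \ref{hyp} and the reduction of Section 3, and pass to a subsequence on which $g\geq3$ is constant.

We use ultraproducts with their counting measure, as for instance in \cite{Hr}. Fix a nonprincipal ultrafilter on the indices. The ultrapower $\mathbb K$ of $\mathbb C$ is algebraically closed of characteristic zero. The curves $C_\nu$, $C'_\nu$ define non-hyperelliptic curves $C$, $C'$ of genus $g$ over $\mathbb K$. The ultraproduct $\Gamma$ of the $\Gamma_\nu$ embeds in $JC(\mathbb K)$ and in $JC'(\mathbb K)$, and we have isomorphisms $V_l\to V'_l$ for $l\neq0$. By \L o\'s's theorem, Lemma \ref{adm} and Proposition \ref{bin} hold over $\mathbb K$.

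If $S\subset\Gamma$ is the ultraproduct of subsets $S_\nu$, let $\mu(S)$ be the limit of $|S_\nu|/n_\nu$ along the ultrafilter. This measure is finitely additive and translation invariant. It is defined on every subset given by constructible conditions on $L_l$, $L_l'$ and the map $V_l\to V_l'$. ``Almost all'' refers to $\mu$. The measure of a subset of $JC$ means that of its intersection with $\Gamma$.

\begin{Lem}\label{equi}
There is an abelian subvariety $A\neq0$ of $JC$ such that $\Gamma\cap A$ has finite index in $\Gamma$ and every closed subset of $JC$ of dimension $<\dim A$ has measure zero.
\end{Lem}
\begin{Dem}
Take an irreducible closed set $Z$ of positive measure and of minimal dimension. It is not a point. Its distinct $\Gamma$-translates have equal measure and meet in null sets, so there are finitely many of them. Let $A$ be the identity component of the stabilizer of $Z$. Then $\Gamma\cap A$ has finite index, so $A$ has positive measure and $\dim A=\dim Z$.
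\end{Dem}

Define $A'\subset JC'$ in the same way. After exchanging the two coverings if necessary, either $\dim A\geq2$ or $\dim A=\dim A'=1$. Propositions \ref{big} and \ref{ell} give a contradiction in each case, and so prove Theorem \ref{main}.

\section{Reconstruction of the base curve}

In this section we work over $\mathbb K$ and assume $\dim A\geq2$. A \emph{coset} means one of the finitely many cosets of $A$ that meet $\Gamma$. By Lemmas \ref{adm} and \ref{equi}, for almost all $l$ the bundle $L_l$ is admissible and $|K_{C'}L'_l|$ has no base point.

\begin{Lem}\label{inc}
Let $L_l$ be admissible and let $B$ be a coset. There is an irreducible locally closed set $I\subset\Omega_l\times B$ of codimension one such that

a) $h^0(N)=h^0(NL_l)=h^0(NM)=1$ for $(N,M)\in I$;

b) the maps sending $(N,M)\in I$ to $N\in\Omega_l$, to $M\in B$ and to $NM\in\Theta$ are dominant;

c) the identity (\ref{B}) holds whenever $k\in\Gamma$ and $(N,L_k)\in I$.
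\end{Lem}
\begin{Dem}
Two ample divisors meet on every translate of $A$, so the product map $\Omega_l\times B\to\Pic^{g-1}(C)$ is surjective. It is $A$-equivariant, hence smooth on $U\times B$ for some dense open $U\subset\Omega_l$. The preimage of $\Theta$ in $U\times B$ is therefore reduced, and each of its components dominates $\Theta$. For general $N\in\Omega_l$ the ample divisor $\Delta_N=\{M\in B\mid NM\in\Theta\}$ is thus reduced.

By Serre duality, $NL_lM^{-1}\in\Theta$ if and only if $M\in\Delta_{N^*}$, where $N^*=KN^{-1}L_l^{-1}$. Suppose that $\Delta_N\subset\Delta_{N^*}$ for general $N$. These divisors are numerically equivalent, so they are equal. Then $N^2L_lK^{-1}$ lies in the kernel of $JC\to\widehat A$ for all $N\in\Omega_l$. This is impossible: $\Omega_l$ has class $\Theta^2$, which has positive intersection with $\Theta^{g-3}$ times the pullback of an ample class of $\widehat A$.

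So some component of the preimage of $\Theta$ dominates $\Omega_l$ and satisfies $NL_lM^{-1}\notin\Theta$ at its general point. It dominates $B$, since otherwise $\Omega_l\subset\Theta_M$ for infinitely many $M$. Let $I$ be a small dense open subset of this component. For $(N,L_k)\in I$, no coset is contained in $N^{-1}\Theta$. Hence almost every $m$ satisfies the hypotheses of Proposition \ref{bin}.
\end{Dem}

Let $\mathcal V$ be the variety of triples $a=(L,L',\varphi)$, where $L\in JC$ and $L'\in JC'$ are nontrivial and $\varphi:|KL|\to|K_{C'}L'|$ is a projective isomorphism. Each $l\neq0$ gives a point $a_l=(L_l,L_l',\varphi_l)$, and we use this to measure subsets of $\mathcal V$. Put
\[
Z_a=\{(E,D,x')\in|KL|\times C^{(g-1)}\times C'\mid D\leq E,\ x'\in\varphi(E)\}.
\]
This is finite and flat over $|KL|$, so it has dimension $g-2$. It carries the involution $\iota(E,D,x')=(E,E-D,x')$ and the map $e(E,D,x')=(D,x')$ to the $g$-dimensional variety $C^{(g-1)}\times C'$. We write $Z_l$ for $Z_{a_l}$.

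\begin{Pro}\label{red}
For almost all $l$, the variety $Z_l$ is reducible.
\end{Pro}
\begin{Dem}
Suppose not. Consider the constructible set of $a$ for which $L$ is admissible, $|K_{C'}L'|$ has no base point and $Z_a$ is irreducible. Choose in it an irreducible locally closed set $\mathcal S$ of positive measure and of minimal dimension. Then proper closed subsets of $\mathcal S$ are null. The total space $\mathcal Z\to\mathcal S$ of the $Z_a$ is irreducible, by flatness.

The map $e:\mathcal Z\to C^{(g-1)}\times C'$ is dominant. Indeed, the image of $\mathcal S$ in $JC$ has dimension $\geq2$ by Lemma \ref{equi}. For fixed $x'$, the divisors $E$ that occur therefore form a family of dimension at least $2+(g-3)=g-1$. Hence some $g-1$ of their points are algebraically independent. Let $\mathcal Z^\circ\subset\mathcal Z$ be a dense open set on which $e$ is flat. After shrinking $\mathcal S$, the set $Z_a^\circ=Z_a\cap\mathcal Z^\circ$ is dense in $Z_a$ for every $a$.

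For $a_l\in\mathcal S$ and $m\in\Gamma\setminus\{0\}$, call $(l,m)$ \emph{incident} if $Z_l^\circ\cap e^{-1}(e(Z_m))$ is nonempty of dimension $\geq g-3$. We count incident pairs in two ways.

\emph{a) Fix $m$.} The set $e(Z_m)$ has codimension $\geq2$, and so has its preimage in $\mathcal Z^\circ$. The general fibre of this preimage over $\mathcal S$ is empty or has dimension $\leq g-4$. So the $l$ incident to $m$ form a null set.

\emph{b) Fix $l$.} A general point of $Z_l$ consists of a general $N\in\Omega_l$ and a zero $x'$ of $\omega'_{l0}$, with $D=\dv s_l$ and $E-D=\dv t_0$. This $x'$ is not a zero of $\omega'_{0l}$. Otherwise, by irreducibility, all the $2g-2$ simple zeros of $\omega'_{l0}$ would be zeros of $\omega'_{0l}$, and $2l=0$. So there is a dense open $U\subset\Omega_l$ on which $\omega'_{l0}$ and $\omega'_{0l}$ have no common zero, and over which $Z_l$ is contained in $Z_l^\circ\cap\iota Z_l^\circ$.

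By Lemma \ref{inc}, for almost all $k$ the identity (\ref{B}) holds on a nonempty subvariety of $U$ of dimension $g-3$. There every zero $x'$ of $\omega'_{l0}$ is a zero of $\omega'_{lk}$ or of $\omega'_{k0}$. Now $\omega_{lk}=s_lt_k$ vanishes on $D$, and $\omega_{k0}=s_kt_0$ vanishes on $E-D$. Thus
\[
(D,x')\in e(Z_{l-k})\qquad\text{or}\qquad(E-D,x')\in e(Z_k).
\]
So $l$ is incident to $l-k$ or to $k$. The $m$ incident to $l$ therefore have measure $\geq1/2$.

Apply \emph{a)} to the $m$, and \emph{b)} to the $l$, for which the number of incidences is largest, respectively smallest, at each index $\nu$. The limiting proportion of incident pairs in $\Gamma_\nu^2$ is then both $0$ and at least $\mu(\mathcal S)/2$. This is a contradiction.
\end{Dem}

\begin{Pro}\label{tau}
For almost all $l$ there is an isomorphism $\tau_l:C'\to C$ such that $\varphi_l(E)=\tau_l^*E$ for all $E\in|KL_l|$.
\end{Pro}
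\begin{Dem}
The absolute Galois group of the function field of $|KL_l|$ acts on the points of the generic divisor $E$, and transitively on those of $\varphi_l(E)$. If $Z_l$ is reducible, the stabilizer of a point $x'\in\varphi_l(E)$ is not transitive on the subsets of $g-1$ points of $E$. Its image in the monodromy group of $E$ has index dividing $2g-2$. Such a subgroup contains the alternating group, or fixes a point, or is the triply transitive group $PGL_2(\mathbb F_5)\subset S_6$. So it fixes a point $x\in E$.

Thus $x$ is a rational function of $(E,x')$. For fixed $x'$ the divisor $E$ runs through a projective space, so $x=\tau_l(x')$ depends only on $x'$. The map $\tau_l$ is not constant, since $|KL_l|$ has no base point. It is an isomorphism because the genera agree. It sends the reduced divisor $\varphi_l(E)$ into $E$, which proves the claim.
\end{Dem}

\begin{Pro}\label{big}
If $\dim A\geq2$, the original coverings are isomorphic for infinitely many $\nu$.
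\end{Pro}
\begin{Dem}
We first show that $\tau_l$ is independent of $l$ outside a null set. The fibres of $\Theta\to\Pic^{g-1}(C)/A$ have positive dimension. When a general $Q\in\Theta$ moves in its fibre, the divisor in $|Q|$ moves. Its points are conjugate over the function field of $\Theta$, so each of them moves. The same holds for $|KQ^{-1}|$.

Apply this to $Q=NM$, with $N$ fixed, on the set $I$ of Lemma \ref{inc}. Apply it also to $Q=NL$ on the union of the $\Omega_L\times\{L\}$, for $L$ general in a coset. This union dominates $\Theta$ through $N$ and through $NL$, by Lemma \ref{adm} \emph{b)}. We conclude the following. For almost all $l$, and then almost all $k$, there is an $N$ that satisfies (\ref{B}) and for which no zero of $s_l,t_l,s_k,t_k$ lies in the $\Aut(C)$-orbit of a zero of $t_0$. We may also take $N$ in any prescribed dense open subset of $\Theta$. As $C$ is not hyperelliptic, we can thus assume that $s_0t_0$ has simple zeros and never vanishes at both $p$ and $\gamma p$, for $\gamma\in\Aut(C)\setminus\{1\}$.

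Let $p$ be a zero of $t_0$ and put $x'=\tau_l^{-1}(p)$. It is a zero of $\omega'_{l0}$. By (\ref{B}), either $\tau_{-l}(x')$ is a zero of $s_0t_l$, or $\tau_{l-k}(x')$ is a zero of $s_lt_k$, or $\tau_k(x')$ is a zero of $s_kt_0$. These three points lie in the orbit of $p$. The only possibility is that $\tau_k\tau_l^{-1}(p)$ is a zero of $t_0$, and then $\tau_k=\tau_l$.

So one isomorphism $\tau$ serves for almost all $l$. The $l$ with $\tau^*L_l\simeq L_l'$ form a subgroup of measure one, hence all of $\Gamma$. The maps $\varphi_l$ commute with $G^+$. For $\gamma\in G^+/G$, the automorphism $\gamma\tau\gamma^{-1}\tau^{-1}$ of $C$ therefore preserves every divisor of $|KL_l|$, for almost all $l$. It centralizes the monodromy group, so it is the identity. By \L o\'s's theorem, for infinitely many $\nu$ we get an isomorphism $C'_\nu\to C_\nu$ that lifts to $X'_\nu\to X_\nu$ and commutes with $G_\nu^+/G_\nu$.
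\end{Dem}

\section{The elliptic case}

Assume now that $\dim A=\dim A'=1$. We return to the complex curves and drop the index $\nu$. We take $\nu$ large, in a suitable set of the ultrafilter. ``Bounded'' and ``constant'' mean independent of $\nu$.

The elliptic curve $A\subset JC$ has constant degree, and $\Gamma\cap A$ has constant index in $\Gamma$. So the elliptic curve $f^*A\subset JX$ has constant degree $d=(\Theta\cdot A)\,[\Gamma:\Gamma\cap A]$. Dualizing its inclusion gives a map $\pi:X\to F$ of degree $d\geq2$ onto an elliptic curve, which factors through no nontrivial \'etale covering of $F$. The group $G^+$ fixes $\Gamma$ pointwise. Over $\mathbb K$ the set $\Gamma\cap A$ is dense in $A$, so $G^+$ fixes $A$ pointwise. Thus $G^+$ acts on $F$ by translations, with kernel of order at most $d$.

Likewise we have $\pi':X'\to F'$ of degree $d'$, and we may assume $d\geq d'$. Choose $\sigma\in G$ such that $\sigma^2$ acts nontrivially on $F$ and on $F'$. Define
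\[
u:JX'\xrightarrow{\ 1-\sigma\ }P'=P\hookrightarrow JX .
\]
This map commutes with $G^+$, and $\pi_*u=0$ and $u\pi'^*=0$. Its adjoint satisfies
\begin{equation}\label{norm}
u^\dagger u=2-\sigma-\sigma^{-1},\qquad\Tr\big(u^\dagger u\mid H^1(X')\big)=4n(g-1).
\end{equation}
So $u^*\Theta_X$ has degree $2n(g-1)$ on $X'$. We shall represent $u$ by a correspondence of bounded bidegree, and then compute that correspondence.

Let $\Phi\to F$ be the Galois closure of $\pi$, with its maps $x_1,\dots,x_d:\Phi\to X$. Join $i$ and $j$ by an edge if $i\ne j$ and $x_i,x_j$ agree at some point.

\begin{Lem}\label{graph}
a) This graph is connected. For each edge, $x_i$ and $x_j$ agree at $n/d!$ points or more.

b) There is a constant $\varepsilon>0$ such that every rational function on $X$ of degree $\leq\varepsilon n$ is a pullback from $F$.

The same statements hold for $X'$.
\end{Lem}
\begin{Dem}
\emph{a)} The connected components of the graph are blocks for the monodromy group, and each local monodromy preserves every block. They define an intermediate \'etale covering of $F$, which must be trivial. Next, view $\Phi$ as a component of the normalized curve of ordered fibres of $\pi$. Its stabilizer in $G$ has index at most $d!$. This stabilizer commutes with the $x_i$, so it acts freely on the set where $x_i=x_j$.

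\emph{b)} Let $\phi$ be such a function. If $\phi x_i\neq\phi x_j$, these two maps agree at no more than $2\,d!\deg\phi$ points. For small $\varepsilon$, part \emph{a)} forces $\phi x_1=\dots=\phi x_d$.
\end{Dem}

For a divisor $D$ on $X$ put $\overline D=D-\frac1d\pi^*\pi_*D$, and similarly on $X'$. A \emph{correspondence} is a $\mathbb Q$-divisor $U$ on a product of two curves, none of whose components is a fibre of a projection. We write $U(x')$ for its value at a general point of the first curve. We call $U$ \emph{small} if its denominators are bounded, and so is the sum of the absolute values of the coefficients of $U(x')$.

\begin{Lem}\label{uniq}
A small correspondence $U$ on $X'\times X$ with $\pi_*U(x')=0$ that induces the zero homomorphism is zero. The same holds on $X'\times X'$.
\end{Lem}
\begin{Dem}
A bounded multiple of $U(x')-U(y')$ is principal. By Lemma \ref{graph} it is a pullback from $F$, hence it is zero. For general $x',y'$ the two terms have disjoint supports.
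\end{Dem}

\begin{Lem}\label{exist}
The map $u$ is induced by a small correspondence $U$ such that, for general $x'$, one has $U(x')=\overline D$ for some divisor $D$ with integer coefficients.
\end{Lem}
\begin{Dem}
We use the line bundles $M=\pi^*B\otimes\cO(R)$ of degree $g(X)-1$, where $B$ has degree $h>0$ on $F$ and $R$ is effective. They satisfy $h^0(M)\geq h$. If $a\in JX$ and $h^0(M\otimes a)>0$ for every $R$, then $h^0(\pi^*B\otimes a)>0$, as one sees by taking $R$ general.

\emph{a) Pairs of points in a fibre.} Such curves of pairs were used by Lazarsfeld \cite{La} to bound Seshadri constants of Jacobians. For an edge of the graph of $X'$, consider the map $\Phi'\to JX$, $w\mapsto u(x'_i(w)-x'_j(w))$. Its degree against $\Theta_X$ is $O(n)$, and it sends at least $n/d'!$ points to $0$. The divisor $\Theta_X-M$ has multiplicity $\geq h$ at $0$. For a large constant $h$, this divisor must contain the image of $\Phi'$.

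Adding along paths in the graph, we find $B$ of bounded degree with $h^0(\pi^*B\otimes u(x'-y'))>0$ whenever $\pi'(x')=\pi'(y')$. Fix $x_0'\in X'$ and sum over the fibres through $x'$ and $x_0'$. Since $u\pi'^*=0$, we get $B_0$ of bounded degree with
\[
h^0\big(\pi^*B_0\otimes u(x'-x_0')^{\otimes d'}\big)>0\qquad\text{for all }x'.
\]
So $d'u$ is induced by an effective divisor $\mathcal D\subset X'\times X$ of bounded degree $m$ over $X'$.

\emph{b) Division by $d'$.} Let $y'$ be general, and let $t$ be a coordinate at $y'$. Near $y'$ write $\mathcal D(t)=\sum c_ip_i(t)$, using coordinates $z_i$ centred at the points $p_i(0)$. The line bundle $u(x'(t)-y')$ is the $d'$-th root of $\cO(\mathcal D(t)-\mathcal D(0))$ that is trivial at $t=0$. It is given by the transition functions $(1-p_i(t)/z_i)^{c_i/d'}$.

Modulo $t^r$, these functions and their inverses have poles of order $<r$ in $z_i$. So every section of $M(-r\sum p_i(0))$ extends modulo $t^r$ to a section of $M\otimes u(x'(t)-y')$. The determinantal equation of $\Theta_X$ therefore vanishes along this family to order at least $r(h-mr)$.

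Take $h=\lfloor\varepsilon n/(2dd')\rfloor$ and let $r$ be a large constant. For large $n$ this order exceeds $2n(g-1)$, which is the degree of the family. Hence the whole family lies in $\Theta_X$. For every $x'$ we obtain an effective divisor $E$ in $|\pi^*B\otimes u(x'-y')|$.

Write $B=\cO(b)$ with $b$ effective. Then $d'E-d'\pi^*b-\mathcal D(x')+\mathcal D(y')$ is the divisor of a function of degree at most $dd'h+m\leq\varepsilon n$. By Lemma \ref{graph} it is a pullback, so
\[
\overline{\mathcal D(x')}-\overline{\mathcal D(y')}=d'\,\overline E .
\]
Delete the fibres of both projections from $\mathcal D$, and put $U(x')=\frac1{d'}\overline{\mathcal D(x')}$. This induces $u$, because $\pi_*u=0$. For general $x',y'$ the divisors $U(x')$ and $U(y')$ lie over disjoint subsets of $F$. The displayed equality then gives the last assertion.
\end{Dem}

\begin{Lem}\label{transp}
The transpose $U^t$ is small.
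\end{Lem}
\begin{Dem}
Choose a covering $W\to X'$, of degree $r$, over which $U$ splits into graphs:
\[
U_W=\sum_j\sum_{i=1}^dc_{ji}\Gamma_{ji},\qquad\sum_ic_{ji}=0 .
\]
Here $\Gamma_{ji}$ is the graph of $x_i\phi_j$, for nonconstant maps $\phi_j:W\to\Phi$ whose composites $\rho_j:W\to F$ are distinct. The number of indices $j$ and the $c_{ji}$ are bounded. For each $j$ the differences $c_{ji}-c_{ji'}$ are integers, not all zero. Put $s=\sum_j\deg\rho_j$.

Since $U$ has bidegree $(0,0)$, (\ref{norm}) gives $U_W^2=-4rn(g-1)$. For $j\neq j'$ we have
\[
0\leq\Gamma_{ji}\cdot\Gamma_{j'i'}\leq\deg(\rho_j-\rho_{j'})\leq2s .
\]
The sum $\sum_i\Gamma_{ji}$ is the pullback of the graph of $\rho_j$, which has square zero in $W\times F$. Hence
\[
\Big(\sum_ic_{ji}\Gamma_{ji}\Big)^2=-\sum_{i<i'}(c_{ji}-c_{ji'})^2\,\Gamma_{ji}\cdot\Gamma_{ji'}\leq-\frac n{d!}\deg\phi_j,
\]
by Lemma \ref{graph} \emph{a)}. It follows that $(n/d!^2-O(1))\,s\leq4rn(g-1)$. So $s/r$ is bounded, and this bounds the degrees over $X$ of the components of $U$.
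\end{Dem}

\begin{Pro}\label{ell}
If $\dim A=\dim A'=1$, the original coverings are isomorphic for infinitely many $\nu$.
\end{Pro}
\begin{Dem}
Composites of small correspondences are small. So Lemma \ref{uniq} turns the identities satisfied by $u$ into identities of divisors. For general $x'$ and all $\gamma\in G^+$ we obtain, in this order,
\[
U(\pi'^*\pi'_*x')=0,\qquad U(\gamma x')=\gamma U(x'),\qquad U^tU(x')=(2-\sigma-\sigma^{-1})\,\overline{x'} .
\]
Give divisors the scalar product for which the points are orthonormal. The coefficients of $x'$ and of $\sigma x'$ in the last identity give
\[
|U(x')|^2=2\Big(1-\frac1{d'}\Big),\qquad\big\langle U(x'),\sigma U(x')\big\rangle=-\Big(1-\frac1{d'}\Big)\neq0 .
\]
By the second equality, $U(x')$ has nonzero parts over two distinct points $z$ and $\sigma z$ of $F$.

By Lemma \ref{exist}, each nonzero part over a point of $F$ has the form $\overline D$. Here $D$ is supported on an unramified fibre and has integer coefficients $c_1,\dots,c_d$, not all equal. Its norm is
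\[
|\overline D|^2=\frac1d\sum_{i<j}(c_i-c_j)^2\geq1-\frac1d\geq1-\frac1{d'} .
\]
The first inequality is an equality only if $\overline D=\pm\overline x$ for a point $x$. So $U(x')$ has exactly two nonzero parts, and both have this form.

The pair $\{z,\sigma z\}$ determines $z$, because $\sigma^2$ acts nontrivially on $F$. Write the part over $z$ as $\pm\overline x$, with the sign $+$ if $d=2$. This determines $x$. We have thus defined a rational map $X'\to X$, $x'\mapsto x$, that commutes with $G^+$. It is not constant, since $G^+$ acts freely. The two curves have the same genus, so it is an isomorphism.
\end{Dem}

\end{document}
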